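\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title[Square ratios in syndetic sets]{Square ratios in syndetic sets and diagonal orbits of minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a minimal dynamical system, the times at which a point enters a non-empty open set form a syndetic set, that is, a set with bounded gaps. Beiglb\"ock, Bergelson, Hindman and Strauss asked whether every syndetic set contains long geometric progressions, and it has been open even whether it must contain a pair $\{n,na^2\}$ with an integer $a\geq 2$. We prove that it must. In fact, for every syndetic set $A$ there are pairwise coprime integers $a_1,a_2,\dotsc\geq2$, each bounded in terms of its index and the gaps of $A$, such that for every $m$ the set $A$ contains a dilate of $\{\prod_{j\in J}a_j^2: J\subset\{1,\dotsc,m\}\}$. The analogous statement holds for cubes of rational numbers. As a consequence we obtain a multiple recurrence theorem for products of powers of a minimal map which is valid at every point, and not only on a residual set.
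\end{abstract}

\maketitle

\section{Introduction}

By a \emph{dynamical system} $(X,f)$ we mean a continuous self-map $f$ of a compact metric space $X$. For $x\in X$ and $U\subset X$, write $N(x,U)=\{n\in\N: f^n(x)\in U\}$. Many classes of systems can be recognized from the combinatorics of these entering time sets. The classical example is minimality: a system is minimal exactly when $N(x,U)$ is \emph{syndetic}, that is, has bounded gaps, for every point $x$ and every non-empty open set $U$.

Multiplicative patterns in $N(x,U)$ describe products of powers of $f$. Indeed, for $\ba=(a_1,\dotsc,a_r)\in\N^r$, the inclusion $\{a_1n,\dotsc,a_rn\}\subset N(x,U)$ says that the diagonal point $(x,\dotsc,x)$ enters $U^r$ at time $n$ under
\[f^{(\ba)}=f^{a_1}\times f^{a_2}\times\dotsb\times f^{a_r}.\]
Chen, Li and L\"u~\cite{CLL} used patterns of this kind to characterize $\Delta$-transitive and multi-minimal systems. Here we ask which multiplicative patterns are forced by minimality alone. For typical points much is known.

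\begin{thm}[Glasner~\cite{G94}]
If $(X,f)$ is minimal and weakly mixing, then for a residual set of points $x$ and every $r\in\N$, the orbit of $(x,\dotsc,x)$ under $f\times f^2\times\dotsb\times f^r$ is dense in $X^r$.
\end{thm}

\begin{thm}[Glasscock, Koutsogiannis and Richter~\cite{GKR}]
If $(X,f)$ is minimal, then for a residual set of points $x$ and every non-empty open set $U$, the set $N(x,U)$ contains arbitrarily long geometric progressions.
\end{thm}

Neither theorem applies to a prescribed point. The second one was motivated by the following question of Beiglb\"ock, Bergelson, Hindman and Strauss~\cite{BBHS}, a positive answer to which would remove the exceptional set.

\begin{ques}\label{q:gp}
Does every syndetic subset of $\N$ contain arbitrarily long geometric progressions?
\end{ques}

The two ends of a progression $n,na,na^2$ have a square ratio. Already this part of Question~\ref{q:gp} has been open; see~\cite{GKR,Patil}.

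\begin{ques}\label{q:sq}
Does every syndetic subset of $\N$ contain a pair $\{n,na^2\}$ with an integer $a\geq2$?
\end{ques}

Behrend~\cite{Behrend} and Erd\H{o}s~\cite{Erdos} showed that every set of positive lower density contains a pair $\{n,na\}$ with $a\geq2$. No argument that uses only density can answer Question~\ref{q:sq}, because the squarefree numbers have density $6/\pi^2$. The closest earlier work known to us is that of Patil~\cite{Patil}, who answered Question~\ref{q:sq} for sets with gaps at most $2$, and who found ratios of the form $a^kr$ with $r\equiv1\pmod a$ in arbitrary syndetic sets.

We answer Question~\ref{q:sq} in full. Call a set $A\subset\N$ \emph{$L$-syndetic} if it meets every block of $L$ consecutive positive integers. For positive rational numbers $s_1,\dotsc,s_m$ put
\[A[s_1,\dotsc,s_m]=\Bigl\{n\in\N:\ n\prod_{j\in J}s_j\in A\text{ for every }J\subset\{1,\dotsc,m\}\Bigr\},\]
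where the empty product is $1$.

\begin{thm}\label{thm:main}
For every $L\in\N$ there are constants $C_1,C_2,\dotsc$ with the following property. If $A$ is $L$-syndetic, then there are pairwise coprime integers $a_1,a_2,\dotsc$, with $2\leq a_j\leq C_j$, such that $A[a_1^2,\dotsc,a_m^2]$ is piecewise syndetic for every $m\in\N$. In particular, $\{n,na_1^2\}\subset A$ for infinitely many $n$.
\end{thm}

The proof produces random positive integers $N$ and $Y\geq2$ such that the distributions of $N$ and of $NY^2$ are both almost invariant under adding $1$. A syndetic set catches each of these two numbers with probability about $1/L$ or more. In section~3 we show that such pairs can be multiplied together, and we finish with Sperner's theorem, whose use for divisibility goes back to Behrend~\cite{Behrend}.

In section~4 we construct the pair, which is the main step. An algebraic identity gives a finite set that is almost tiled in many ways by long arithmetic progressions whose differences are pairwise coprime squares. The Chinese remainder theorem then translates the set so that each progression consists of multiples of its own difference. This use of the Chinese remainder theorem is taken from the work of Ruzsa~\cite{Ruzsa} and of Green and Ruzsa~\cite{GR} on arithmetic Kakeya sets. What is new is that the differences can be squares.

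In section~5 a second identity gives the analogue of Theorem~\ref{thm:main} for cubes of rational numbers. In section~6 we return to dynamics, and show that a system is minimal if and only if \emph{every} diagonal point enters every set $U^r$ under one of finitely many products of square powers of $f$. Question~\ref{q:gp} itself is not settled here, even for three terms.

\section{Preliminaries}

We write $\N$ for the set of positive integers, $[a,b]$ for the set of integers $n$ with $a\leq n\leq b$, and $\be_1,\dotsc,\be_K$ for the standard basis of $\Z^K$. Two positive rational numbers are \emph{coprime} if no prime occurs in the factorizations of both.

\subsection{Furstenberg families}
A \emph{Furstenberg family} is a collection of subsets of $\N$ which is closed under passing to supersets. A set is \emph{syndetic} if it is $L$-syndetic for some $L$, and \emph{thick} if it contains arbitrarily long intervals. It is \emph{piecewise syndetic} if, for some $\ell$, it contains arbitrarily long finite increasing sequences with consecutive differences at most $\ell$. The image of a piecewise syndetic set under a map $h\mapsto ah+b$ with $a,b\in\N$ is again piecewise syndetic.

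\begin{lem}[Brown~\cite{Brown}]\label{lem:brown}
In every finite partition of $\N$, some cell is piecewise syndetic.
\end{lem}

Sperner's theorem states that among more than $\binom{\ell}{\lfloor \ell/2\rfloor}$ distinct subsets of an $\ell$-element set, one is properly contained in another. We need a multidimensional form. Results of this type are well known (see~\cite{GRS}); we include a proof because the numbers $k_j$ must not depend on $m$.

\begin{lem}\label{lem:sperner}
For every $\delta\in(0,1]$ there are integers $0=k_0<k_1<k_2<\dotsb$ with the following property. Let $m\in\N$ and let $\mathcal E$ be a collection of at least $\delta2^{k_m}$ subsets of $[1,k_m]$. Then there are a set $I_0\subset[1,k_m]$ and non-empty sets $I_j\subset[k_{j-1}+1,k_j]\setminus I_0$, $j\in[1,m]$, such that
\[I_0\cup\bigcup_{j\in J}I_j\in\mathcal E\quad\text{for every }J\subset[1,m].\]
\end{lem}

\begin{proof}
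Put $\delta_1=\delta$. Given $\delta_j$, choose $\ell_j\in\N$ with $\binom{\ell_j}{\lfloor\ell_j/2\rfloor}<\delta_j2^{\ell_j-1}$, and put
\[k_j=k_{j-1}+\ell_j,\qquad B_j=[k_{j-1}+1,k_j],\qquad \delta_{j+1}=\delta_j4^{-\ell_j}/2.\]
Let $\mathcal E_1=\mathcal E$. Suppose that $j\leq m$ and that $\mathcal E_j$ contains a proportion at least $\delta_j$ of the subsets of $B_j\cup\dotsb\cup B_m$. For a proportion at least $\delta_j/2$ of the sets $G\subset B_{j+1}\cup\dotsb\cup B_m$, the collection $\{P\subset B_j: P\cup G\in\mathcal E_j\}$ has at least $\delta_j2^{\ell_j-1}$ members. By Sperner's theorem it then contains a pair $P\subsetneq P'$. There are at most $4^{\ell_j}$ pairs, so a single pair $P_j\subsetneq P_j'$ works for a proportion at least $\delta_{j+1}$ of the sets $G$. Let these sets form $\mathcal E_{j+1}$.

At the end $\mathcal E_{m+1}=\{\emptyset\}$. Going backwards, we see that $\mathcal E$ contains every union formed by choosing one of $P_j,P_j'$ for each $j\in[1,m]$. Take $I_0=P_1\cup\dotsb\cup P_m$ and $I_j=P_j'\setminus P_j$.
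\end{proof}

\subsection{Topological dynamics via Furstenberg families}
A system $(X,f)$ is \emph{minimal} if every orbit is dense, and a point is \emph{minimal} if it belongs to a minimal subsystem. Following~\cite{CLL}, for a family $\mathcal F$ we denote by $Trans_{\mathcal F}(X,f)$ the set of points $x$ such that $N(x,U)\in\mathcal F$ for all non-empty open sets $U$. The next two facts are standard.

\begin{lem}\label{lem:dyn}
Let $(X,f)$ be a dynamical system.
\begin{enumerate}
\item If $(X,f)$ is minimal and $U$ is a non-empty open set, then there is $L$ such that $N(x,U)$ is $L$-syndetic for every $x\in X$.
\item If $C\subset X$ is closed and $N(x,C)$ is piecewise syndetic, then the orbit closure of $x$ contains a minimal point which lies in $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By compactness, $X=\bigcup_{i=0}^{L-1}f^{-i}(U)$ for some $L$.

(2) For some $\ell$, the orbit of $x$ has arbitrarily long segments in the closed set $C'=\bigcup_{i=0}^{\ell}f^{-i}(C)$. Hence some point of the orbit closure of $x$ has its whole orbit closure in $C'$. Every minimal subset of the latter meets $C$.
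\end{proof}

\subsection{Almost invariant pairs}
All probability spaces below are finite, and all their points have positive probability. For random variables $\xi$ and $\xi'$ let
\[\rho(\xi,\xi')=\max_{B}\bigl(\PP(\xi'\in B)-\PP(\xi\in B)\bigr)=\frac12\sum_x|\PP(\xi=x)-\PP(\xi'=x)|\]
be the total variation distance between their laws. It does not increase when the same function is applied to both variables.

\begin{de}
Let $T$ and $D$ be random variables on the same space, with values in $\N$. The \emph{defect} of the pair $(T,D)$ is
\[\partial(T,D)=\rho\bigl((T,D),(T+D,D)\bigr).\]
\end{de}

The defect is unchanged when a constant is added to $T$. By the triangle inequality,
\begin{equation}\label{eq:steps}
\rho\bigl((T,D),(T+kD,D)\bigr)\leq k\,\partial(T,D)\quad\text{for }k=0,1,2,\dotsc.
\end{equation}

\begin{lem}\label{lem:defect}
Let $T$ and $D$ be $\N$-valued random variables on $\Omega$.
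\begin{enumerate}
\item Suppose that $\Omega$ carries the uniform measure and that $\Omega_0\subset\Omega$. If there is an injection $\theta:\Omega_0\to\Omega$ with $D\circ\theta=D$ and $T\circ\theta=T+D$ on $\Omega_0$, then $\partial(T,D)\leq\PP(\Omega\setminus\Omega_0)$.
\item If $D\equiv1\pmod q$ everywhere, then for every $a\in\Z$,
\[\bigl|\PP(T\equiv a\bmod q)-1/q\bigr|\leq q\,\partial(T,D).\]
\item If $D$ divides $T$ everywhere and $A$ is $L$-syndetic, then
\[\PP(T/D\in A)\geq 1/L-L\,\partial(T,D).\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) For any set $B$, the map $\theta$ sends $\{(T+D,D)\in B\}\cap\Omega_0$ injectively into $\{(T,D)\in B\}$.

(2) The events $\{T\equiv a-k\}$ and $\{T+kD\equiv a\}$ coincide. By~\eqref{eq:steps}, their probability differs from $\PP(T\equiv a)$ by at most $k\,\partial(T,D)$. Now average over $k\in[0,q-1]$.

(3) One of the numbers $T/D+k$ with $k\in[0,L-1]$ lies in $A$. So~\eqref{eq:steps} gives
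\[1\leq\sum_{k=0}^{L-1}\PP\bigl((T+kD)/D\in A\bigr)\leq L\,\PP(T/D\in A)+L^2\partial(T,D).\qedhere\]
\end{proof}

Divisibility will be arranged by the following lemma.

\begin{lem}\label{lem:crt}
Let $k,M\in\N$, let $Q\in\N$ be a multiple of $M!$, and let integers $g_\nu$ be given for $\nu$ in a subset of $[1,M]$. Then there are arbitrarily large integers $t_0$ such that $(1+Q\nu)^k$ divides $t_0+g_\nu$ for all these $\nu$.
\end{lem}

\begin{proof}
Suppose that a prime $p$ divides $1+Q\nu$ and $1+Q\nu'$ with $\nu\neq\nu'$. Then $p$ does not divide $Q$, so it divides $\nu-\nu'$. But then $p\leq M$ and $p$ divides $Q$, a contradiction. Thus the moduli are pairwise coprime, and the Chinese remainder theorem applies.
\end{proof}

\section{The connection between admissibility and syndetic sets}

In this section we give a condition on a set of ratios which guarantees that they occur in every syndetic set.

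\begin{de}\label{def:adm}
A set $S$ of rational numbers greater than $1$ is \emph{admissible} if for every $q\in\N$ and every $\eta>0$ there are $\N$-valued random variables $T,E_0,E_1$ such that
\begin{enumerate}
\item $E_1/E_0\in S$ everywhere;
\item $E_i$ divides $T$ and $E_i\equiv1\pmod q$ everywhere, for $i=0,1$;
\item $\partial(T,E_i)\leq\eta$ for $i=0,1$.
\end{enumerate}
\end{de}

We first pass from two divisors of $T$ to $2^k$ divisors.

\begin{prop}\label{prop:product}
Let $S$ be admissible and let $\varepsilon>0$. There are finite sets $S_1,S_2,\dotsc\subset S$, with elements of different sets coprime, for which the following holds. For every $k\geq0$ there are random variables $T\in\N$, $R_i\in S_i$ for $i\in[1,k]$, and $D_I\in\N$ for $I\subset[1,k]$, such that for every $I$,
\begin{equation}\label{eq:cube}
D_I=D_\emptyset\prod_{i\in I}R_i,\qquad D_I\mid T,\qquad \partial(T,D_I)<\varepsilon.
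\end{equation}
\end{prop}

\begin{proof}
We use induction on $k$. For $k=0$, take $D_\emptyset=1$ and let $T$ be uniform on an interval with more than $1/\varepsilon$ elements.

Suppose that the sets $S_1,\dotsc,S_k$ and the variables for $k$ have been constructed. Let $q\in\N$ be divisible by all values of all the $D_I$, and by the numerators and denominators of all elements of $S_1,\dotsc,S_k$. Let $\eta\in(0,q^{-2})$ be small. Take variables $(T',E_0,E_1)$ as in Definition~\ref{def:adm} for $q$ and $\eta$, independent of the variables already constructed. Let $S_{k+1}$ be the set of values of $E_1/E_0$. Since $E_0\equiv E_1\equiv1\pmod q$, its elements are coprime to those of $S_1,\dotsc,S_k$.

By Lemma~\ref{lem:defect}(2),
\begin{equation}\label{eq:residue}
1/q-q\eta\leq\PP(T'\equiv a\bmod q)\leq1/q+q\eta\quad\text{for all }a\in\Z.
\end{equation}
So the event $\{T'\equiv T\bmod q\}$ has probability $p\geq1/q-q\eta>0$. The new probability space is this event, with the conditional measure. The new variables are $T'$, the old $R_1,\dotsc,R_k$, and
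\[R_{k+1}=E_1/E_0,\qquad D'_I=D_IE_0,\qquad D'_{I\cup\{k+1\}}=D_IE_1\qquad(I\subset[1,k]).\]
The product formula in~\eqref{eq:cube} is clear. As $D_I$ divides $T$ and $q$, it divides $T'$ on the new space. Also $E_i$ divides $T'$ and is coprime to $D_I$. Hence $D_IE_i$ divides $T'$.

It remains to bound the defects. Fix $I\subset[1,k]$ and $i\in\{0,1\}$. Let $\mu$ and $\mu'$ be the laws of $(T,D_I)$ and $(T',E_i)$ before conditioning. After conditioning, consider the quadruples
\[(T,D_I,T',E_i)\qquad\text{and}\qquad(T+D_I,\ D_I,\ T'+D_IE_i,\ E_i).\]
Since $E_i\equiv1\pmod q$, both take only values $(t,d,t',e)$ with $t\equiv t'\pmod q$. They take such a value with probabilities
\[p^{-1}\mu(t,d)\mu'(t',e)\qquad\text{and}\qquad p^{-1}\mu(t-d,d)\mu'(t'-de,e)\]
respectively. These two numbers differ by at most $p^{-1}$ times
\[\mu(t-d,d)\,|\mu'(t'-de,e)-\mu'(t',e)|+|\mu(t-d,d)-\mu(t,d)|\,\mu'(t',e).\]
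Sum over all $(t,d,t',e)$ with $t\equiv t'\pmod q$, starting with the variables $(t',e)$. By~\eqref{eq:steps} and $d\leq q$, the first term contributes at most $2q\eta$. By~\eqref{eq:residue}, the second contributes at most $2\gamma(1/q+q\eta)$, where $\gamma<\varepsilon$ is the defect of $(T,D_I)$ before conditioning. Applying the map $(t,d,t',e)\mapsto(t',de)$, we find that on the new space
\[\partial(T',D_IE_i)\leq\frac{q\eta+\gamma(1/q+q\eta)}{1/q-q\eta}.\]
The right-hand side tends to $\gamma$ as $\eta\to0$. There are finitely many $I$, so for small $\eta$ all the new defects are less than $\varepsilon$.
\end{proof}

\begin{thm}\label{thm:general}
Let $S$ be admissible and closed under multiplication, and let $L\in\N$. There are finite sets $\Sigma_1,\Sigma_2,\dotsc\subset S$, with elements of different sets coprime, for which the following holds. For every $L$-syndetic set $A$ there is a sequence $s_j\in\Sigma_j$, $j\in\N$, such that $A[s_1,\dotsc,s_m]$ is piecewise syndetic for every $m\in\N$.
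\end{thm}

\begin{proof}
Take the sets $S_i$ from Proposition~\ref{prop:product} with $\varepsilon=1/(2L^2)$, and the integers $k_j$ from Lemma~\ref{lem:sperner} with $\delta=1/(2L)$. Let $\Sigma_j$ consist of all products $\prod_{i\in I}r_i$, where $\emptyset\neq I\subset[k_{j-1}+1,k_j]$ and $r_i\in S_i$. These are finite subsets of $S$, and elements of different sets are coprime.

Let $A$ be $L$-syndetic. Call $(s_1,\dotsc,s_m)\in\Sigma_1\times\dotsb\times\Sigma_m$ \emph{good} if $A[s_1,\dotsc,s_m]$ is piecewise syndetic. An initial segment of a good tuple is good. By K\"onig's lemma, it suffices to find a good tuple of each length $m$.

Take the variables of Proposition~\ref{prop:product} for $k=k_m$, and let $q\in\N$ be a common multiple of all values of the $D_I$. For $h\in\N$ consider the random collection
\[\mathcal E_h=\{I\subset[1,k]:\ (T+hq)/D_I\in A\}.\]
By Lemma~\ref{lem:defect}(3), each $I$ belongs to $\mathcal E_h$ with probability at least $1/(2L)$. So there is a sample point $\omega$ at which $|\mathcal E_h|\geq\delta2^k$. Apply Lemma~\ref{lem:sperner} there to get sets $I_0,\dotsc,I_m$. Evaluating all variables at $\omega$, put
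\[s_j=\prod_{i\in I_j}R_i\in\Sigma_j,\qquad n=\frac{T+hq}{D_{I_0\cup I_1\cup\dotsb\cup I_m}}.\]
For $J\subset[1,m]$, the set $I=I_0\cup\bigcup_{j\in[1,m]\setminus J}I_j$ lies in $\mathcal E_h$, and so by~\eqref{eq:cube}
\[n\prod_{j\in J}s_j=\frac{T+hq}{D_I}\in A.\]
Thus $n\in A[s_1,\dotsc,s_m]$.

There are finitely many possibilities for $(\omega,I_0,\dotsc,I_m)$. By Lemma~\ref{lem:brown}, one of them occurs for a piecewise syndetic set of $h$. For these $h$ the tuple $(s_1,\dotsc,s_m)$ is fixed, and $n=ah+b$ with fixed $a,b\in\N$. Hence this tuple is good.
\end{proof}

\section{Square ratios}

In this section we prove Theorem~\ref{thm:main}, and then show that it fails under several natural modifications.

\begin{thm}\label{thm:squares}
The set $\{a^2:\ a\in\N,\ a\geq2\}$ is admissible.
\end{thm}

\begin{proof}
Let $q\in\N$ and $\eta>0$, and fix an integer $K\geq\max\{2,2/\eta\}$. Put
\[\Lambda=1\cdot3\cdot5\dotsm(2K-1),\qquad W=(2K+1)\Lambda+1,\qquad Q=2q\,(W^K)!,\]
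and $b_j=QW^{j-1}$ for $j\in[1,K]$. For $\bz=(z_1,\dotsc,z_K)\in\Z^K$ define
\[y(\bz)=1+\sum_{j=1}^Kb_jz_j,\qquad \varphi(\bz)=\Lambda\sum_{j=1}^Kb_j^2z_j.\]
Then $y(\bz)$ is odd, $\varphi(\bz)$ is even, and $y(\bz)\equiv1\pmod q$.

Let $\Omega$ be the set of all triples $(j,s,\bw)$ with
\[j\in[1,K],\qquad s\in\{1,3,\dotsc,2K-1\},\qquad \bw\in\{2,4,\dotsc,2K\Lambda\}^K,\]
and give it the uniform measure. To each triple attach the integer vector
\[\bz=\bw+\frac{\Lambda}{s}\,\be_j.\]
With a positive integer $t_0$ to be chosen, define
\begin{equation}\label{eq:T}
T=t_0+j+\frac{s\,y(\bw)^2+\varphi(\bw)-1}{2},\qquad E_0=1,\qquad E_1=y(\bz)^2.
\end{equation}
These are positive integers, $E_1/E_0$ is the square of an integer greater than $1$, and $E_0\equiv E_1\equiv1\pmod q$.

\smallskip
\emph{The identity.} We have $y(\bw)=y(\bz)-\Lambda b_j/s$, and hence
\[s\,y(\bw)^2=s\,y(\bz)^2-2\Lambda b_jy(\bz)+\frac{\Lambda^2b_j^2}{s},\qquad
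\varphi(\bw)=\varphi(\bz)-\frac{\Lambda^2b_j^2}{s}.\]
When these are added, the terms with $1/s$ cancel:
\begin{equation}\label{eq:identity}
s\,y(\bw)^2+\varphi(\bw)=s\,y(\bz)^2-2\Lambda b_jy(\bz)+\varphi(\bz).
\end{equation}
The coordinates of $\bw$ are even and $\Lambda/s$ is odd. So $j$ is the position of the only odd coordinate of $\bz$. Consequently the integer
\[g(\bz)=j-\Lambda b_jy(\bz)+\frac{y(\bz)^2+\varphi(\bz)-1}{2}\]
depends only on $\bz$, and~\eqref{eq:identity} gives
\begin{equation}\label{eq:line}
T=t_0+g(\bz)+\frac{s-1}{2}\,y(\bz)^2.
\end{equation}

\smallskip
\emph{Divisibility.} The coordinates of $\bz$ lie in $[1,W-1]$. Therefore $y(\bz)=1+Q\nu$, where $\nu=\sum_iz_iW^{i-1}$ lies in $[1,W^K]$ and determines $\bz$ through its digits in base $W$. By Lemma~\ref{lem:crt} we can choose $t_0$ so that $y(\bz)^2$ divides $t_0+g(\bz)$ for every $\bz$ that occurs. Then $E_1$ divides $T$ by~\eqref{eq:line}.

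\smallskip
\emph{The defect of $(T,E_0)$.} The map $(j,s,\bw)\mapsto(j+1,s,\bw)$ is an injection of $\{j<K\}$ into $\Omega$. By~\eqref{eq:T} it increases $T$ by $1$. Lemma~\ref{lem:defect}(1) gives $\partial(T,E_0)\leq1/K\leq\eta$.

\smallskip
\emph{The defect of $(T,E_1)$.} Let $\Omega_0$ be the set of triples with $s<2K-1$ and $w_j\leq(2K-1)\Lambda$. Each of these two conditions fails with probability at most $1/K$. On $\Omega_0$ put
\[\theta(j,s,\bw)=\Bigl(j,\ s+2,\ \bw+\Bigl(\frac\Lambda s-\frac{\Lambda}{s+2}\Bigr)\be_j\Bigr).\]
The number $\Lambda/s-\Lambda/(s+2)$ is an even integer between $0$ and $\Lambda$, so $\theta$ maps $\Omega_0$ into $\Omega$. It is injective and leaves $\bz$ unchanged. Thus it preserves $E_1$, and by~\eqref{eq:line} it increases $T$ by $y(\bz)^2=E_1$. Lemma~\ref{lem:defect}(1) gives $\partial(T,E_1)\leq2/K\leq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
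The set in Theorem~\ref{thm:squares} is closed under multiplication. Apply Theorem~\ref{thm:general} to it, write $s_j=a_j^2$, and let $C_j$ be the square root of the largest element of $\Sigma_j$.
\end{proof}

\begin{rem}
Identity~\eqref{eq:identity} has a simple meaning. For fixed $\bz$, its right-hand side runs through an arithmetic progression as $s$ varies. Its left-hand side does not involve $j$, so each point $(s,\bw)$ lies on $K$ such progressions, one for each $j$. The term $j$ in~\eqref{eq:T} shifts these $K$ progressions by $1,2,\dotsc,K$, and so spreads their common point into an interval.
\end{rem}

The constants in Theorem~\ref{thm:main} must depend on $L$, since all integer ratios within $\{n: n\equiv1\bmod L\}$ are congruent to $1$ modulo $L$. The squarefree numbers show that syndeticity cannot be replaced by positive density. The next example shows that it cannot be replaced by thickness, and that in general no single $n$ works for all $m$.

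\begin{ex}\label{ex:sharp}
\begin{enumerate}
\item There is a thick set which contains no pair $\{n,na^2\}$ with an integer $a\geq2$.
\item There is a syndetic set $A$ such that $\{a\in\N: na^2\in A\}$ is finite for every $n\in\N$.
\end{enumerate}
\end{ex}

\begin{proof}
(1) Choose intervals $I_1,I_2,\dotsc$ successively, with $|I_k|=k$. The set of numbers $na^2$ with $n\in I_1\cup\dotsb\cup I_{k-1}$ and $a\in\N$ has density zero. So we can take $I_k$ disjoint from this set, to the right of the earlier intervals, and with $\max I_k<2\min I_k$. The union of the $I_k$ is as required.

(2) From each triple $\{3i-2,3i-1,3i\}$, $i\in\N$, select an element with the largest squarefree part. The selected numbers form a $5$-syndetic set $A$. If the element selected from $\{u,u+1,u+2\}$ has squarefree part at most $n$, then $u(u+1)(u+2)=cv^2$ for some $c\in[1,n^3]$ and $v\in\N$. By Siegel's theorem~\cite{Siegel}, for each $c$ this equation has only finitely many integer solutions. Hence only finitely many elements of $A$ have the form $na^2$.
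\end{proof}

\section{Cube ratios}

In this section we treat cubes. The identity below puts only two progressions through each point, and for this reason the ratios are rational rather than integral.

\begin{thm}\label{thm:cubes-adm}
The set $\{r^3:\ r\in\mathbb Q,\ r>1\}$ is admissible.
\end{thm}

\begin{proof}
Let $q\in\N$ and $\eta>0$, fix an integer $K\geq\max\{2,2/\eta\}$, and put $Z=[0,3K+1]^K$. For distinct $\bz,\bz'\in Z$, the sum $\sum_{s=1}^K(z_s-z'_s)/(\lambda+s)$ is a non-zero rational function of $\lambda$. So we can fix $\lambda\in\N$ at which none of these sums vanishes. Put $\Lambda=\prod_{s=1}^K(\lambda+s)$. Then
\[\nu(\bz)=\sum_{s=1}^K\frac{\Lambda}{\lambda+s}\,z_s\]
is injective on $Z$ and maps $Z\setminus\{0\}$ into $[1,M]$ for some $M$. Put
\[Q=q\,M!,\qquad B=Q\Lambda,\qquad b_s=\frac{B}{\lambda+s},\]
\[y(\bz)=1+Q\nu(\bz)=1+\sum_{s=1}^Kb_sz_s,\qquad \psi(\bz)=2B\sum_{s=1}^Kb_s^2z_s.\]
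Let $\Omega$ be the set of pairs $(s,\bw)\in[1,K]\times[1,3K]^K$ with $w_1+\dotsb+w_K\equiv0\pmod3$, with the uniform measure. Since $K\geq2$, each coordinate of $\bw$ is uniform on $[1,3K]$. Define
\[T=t_0+(\lambda+s)y(\bw)^3-3Bb_sy(\bw)+\psi(\bw),\]
\[E_0=y(\bw-\be_s)^3,\qquad E_1=y(\bw+\be_s)^3.\]
Then $E_1/E_0$ is the cube of a rational number greater than $1$, and $E_0\equiv E_1\equiv1\pmod q$.

Let $\sigma\in\{-1,1\}$ and $\bz=\bw+\sigma\be_s\in Z\setminus\{0\}$, and write $y=y(\bz)$. From $y(\bw)=y-\sigma b_s$ and $(\lambda+s)b_s=B$ we get
\begin{align*}
(\lambda+s)y(\bw)^3&=(\lambda+s)y^3-3\sigma By^2+3Bb_sy-\sigma Bb_s^2,\\
-3Bb_sy(\bw)&=-3Bb_sy+3\sigma Bb_s^2,\\
\psi(\bw)&=\psi(\bz)-2\sigma Bb_s^2.
\end{align*}
Adding these gives
\begin{equation}\label{eq:line3}
T=t_0+\bigl(\psi(\bz)-3\sigma By(\bz)^2\bigr)+(\lambda+s)y(\bz)^3.
\end{equation}
Since $\sigma\equiv z_1+\dotsb+z_K\pmod3$, the term in large brackets depends only on $\bz$, and hence only on $\nu(\bz)$. By Lemma~\ref{lem:crt} we can choose $t_0$ so that $T$ is everywhere positive and divisible by both $E_0$ and $E_1$.

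Finally, consider the injective map
\[(s,\bw)\mapsto(s+1,\ \bw+\sigma\be_s-\sigma\be_{s+1}).\]
It is defined and takes its value in $\Omega$ unless $s=K$, or one of $w_s+\sigma$ and $w_{s+1}-\sigma$ lies outside $[1,3K]$. These exceptions have total probability at most $1/K+2/(3K)\leq\eta$. The map leaves $\bz=\bw+\sigma\be_s$ unchanged, and by~\eqref{eq:line3} it increases $T$ by $y(\bz)^3$. Lemma~\ref{lem:defect}(1), applied for $\sigma=-1$ and for $\sigma=1$, gives $\partial(T,E_0)\leq\eta$ and $\partial(T,E_1)\leq\eta$.
\end{proof}

Theorems~\ref{thm:general} and~\ref{thm:cubes-adm} together yield the following result.

\begin{thm}
For every syndetic set $A$ there are pairwise coprime rational numbers $r_1,r_2,\dotsc>1$ such that $A[r_1^3,\dotsc,r_m^3]$ is piecewise syndetic for every $m\in\N$. In particular, $A$ contains arbitrarily large finite sets whose elements all have the same cubefree part.
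\end{thm}

\begin{rem}
We do not know whether the $r_j$ can be taken to be integers, or whether an analogue holds for fourth powers.
\end{rem}

\section{Minimality and vectors of squares}

In this section we translate Theorem~\ref{thm:main} into a statement about all diagonal orbits of a minimal system.

\begin{de}
Let $\mathcal F_{sq}$ be the family of all $F\subset\N$ for which there are pairwise coprime integers $a_1,a_2,\dotsc\geq2$ such that $F[a_1^2,\dotsc,a_m^2]$ is piecewise syndetic for every $m$. A vector in $\N^r$ is a \emph{square chain} if its first entry is $1$, all its entries are squares, and each entry is a proper divisor of the next.
\end{de}

\begin{thm}\label{thm:dyn}
For a dynamical system $(X,f)$, the following are equivalent.
\begin{enumerate}
\item $(X,f)$ is minimal;
\item $Trans_{\mathcal F_{sq}}(X,f)=X$;
\item for every non-empty open set $U$ and every $r\in\N$ there is a finite set $\mathcal A\subset\N^r$ of square chains such that, for every $x\in X$, there is $\ba\in\mathcal A$ for which the orbit closure of $(x,\dotsc,x)$ under $f^{(\ba)}$ contains a minimal point lying in $U^r$.
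\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) is a consequence of Lemma~\ref{lem:dyn}(1) and Theorem~\ref{thm:main}.

(1) $\Rightarrow$ (3) Choose a non-empty open set $V$ with $\overline V\subset U$. Take $L$ for $V$ from Lemma~\ref{lem:dyn}(1), and take $C_1,C_2,\dotsc$ for $L$ from Theorem~\ref{thm:main}. Let $\mathcal A$ be the finite set of vectors
\[(1,\ a_1^2,\ a_1^2a_2^2,\ \dotsc,\ a_1^2\dotsm a_{r-1}^2)\qquad\text{with integers }2\leq a_j\leq C_j.\]
Let $x\in X$. By Theorem~\ref{thm:main}, applied to $N(x,V)$, there is $\ba\in\mathcal A$ such that $(x,\dotsc,x)$ enters $V^r$ under $f^{(\ba)}$ at a piecewise syndetic set of times. Now apply Lemma~\ref{lem:dyn}(2) to the system $(X^r,f^{(\ba)})$ and the closed set $(\overline V)^r$.

(2) $\Rightarrow$ (1) and (3) $\Rightarrow$ (1) Each of these conditions, the latter with $r=1$, implies that every orbit meets every non-empty open set.
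\end{proof}

\begin{rem}
If all powers of $f$ are minimal, one square ratio in $N(x,U)$ can be found more simply. Suppose that $N(x,U)$ is $L$-syndetic. By the polynomial van der Waerden theorem~\cite{BL}, it contains an $L$-term arithmetic progression with difference $a^2$ for some $a\geq2$. So the open set $\bigcap_{i=0}^{L-1}f^{-ia^2}(U)$ is non-empty, and the orbit of $x$ under $f^{a^2}$ enters it at some time $n$. Then $(n+i)a^2\in N(x,U)$ for all $i\in[0,L-1]$, and $n+i\in N(x,U)$ for some such $i$. This argument fails when $f^{a^2}$ is not minimal, because the progression need not occur in the residue class $0$ modulo $a^2$.
\end{rem}

\begin{rem}
Theorem~\ref{thm:dyn} has no analogue for arbitrary transitive points of $\Delta$-transitive systems. The full shift on two symbols is $\Delta$-transitive. Write all finite words inside the thick set of Example~\ref{ex:sharp}(1), and put the symbol $0$ elsewhere. This gives a transitive point whose entering time set into the cylinder $[1]$ contains no pair $\{n,na^2\}$ with an integer $a\geq2$.
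\end{rem}

\end{document}
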